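\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rec}{\mathcal{R}_f}
\newcommand{\Lang}{\mathcal{L}}
\DeclareMathOperator{\out}{out}

\title[Sand in the gears]{Sand in the gears: soficity of sandpile shifts and of symbolic covers of algebraic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B51; Secondary 37A35, 82C20}

\begin{document}

\begin{abstract}
Einsiedler and Schmidt attached to every expansive principal algebraic $\Z^d$-action a symbolic cover of equal entropy. They proved that this cover is sofic when $d=1$, and left the case $d\geq2$ open apart from examples. We answer the question negatively in every dimension $d\geq 2$. The counterexamples come from a complete classification of sandpile shifts: on a weighted Cayley graph of $\Z^d$ with $d\geq2$, the recurrent configurations, critical or dissipative, form a sofic shift if and only if the graph is planar. In the non-planar case, every sofic shift containing them has strictly larger entropy, and none of their measures of maximal entropy is a hidden Markov field.
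\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic automorphism of a torus can be coded by a shift of finite type without any increase in entropy. Such codings may be obtained from Markov partitions, or arithmetically: one expands the points of the torus along the orbit of a homoclinic point, and keeps a single expansion in each equivalence class. The expansions that are kept form a \emph{sofic} shift, that is, a letter-to-letter image of a shift of finite type~\cite{KV98}.

Einsiedler and Schmidt~\cite{ES97} carried the arithmetic construction over to expansive algebraic $\Z^d$-actions. For the action defined by a Laurent polynomial $f$, they start from all configurations with digits in a finite interval, and discard those that can be made lexicographically smaller by subtracting a multiple of $f$. What remains is a cover of equal entropy. They proved that it is sofic for $d=1$. For $d\geq2$ they obtained soficity only for particular polynomials, and the general question was left open.

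When $f$ is a discrete Laplacian, subtracting $f$ is the toppling move of the abelian sandpile~\cite{BTW87,Dha90}. The recurrent sandpile configurations form a shift space $\Rec$, which Schmidt and Verbitskiy~\cite{SV09} used as an equal-entropy cover in both the critical and the dissipative case. This shift is defined by infinitely many forbidden patterns. They are all detected by a single greedy procedure, the burning algorithm, so one may hope to replace them by local rules on a larger alphabet.

In this article we determine exactly when this is possible. Let $d\geq2$, and let $f$ be the Laplacian of a weighted Cayley graph $G$ of $\Z^d$, with or without dissipation. Our main results are the following.
\begin{itemize}
\item The sandpile shift $\Rec$ is sofic if and only if $G$ is planar (Theorem~\ref{thm:dichotomy}). In particular, the usual sandpile shift is sofic on $\Z^2$, and is not sofic on $\Z^d$ for any $d\geq3$.
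\item If $G$ is not planar, the Einsiedler--Schmidt cover of $f$ is not sofic, however large the interval of digits (Theorem~\ref{thm:covers}). This gives counterexamples to their question in every dimension $d\geq2$.
\item If $G$ is not planar, no sofic shift that contains $\Rec$, or is contained in it, has the same entropy (Theorem~\ref{thm:entropy}). Moreover, no fully supported measure on $\Rec$ is the image of a finite-state Markov random field (Theorem~\ref{thm:markov}).
\end{itemize}

The negative statements all follow from one \emph{splicing lemma}. Local rules pass $O(n^{d-1})$ bits across the boundary of a region of size $n$. We show that certifying recurrence requires the two sides of a cut to agree on the order in which about $n^{d-1}$ sites burn, and on a non-planar graph this takes on the order of $n^{d-1}\log n$ bits. The counting step is the one by which Kari and Moore~\cite{KM01} showed that tiling systems cannot recognize acyclic directed graphs drawn with crossings. Section~\ref{sec:comments} details the relation to earlier work.

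\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} gives background on shift spaces, sandpiles and algebraic actions.
\item Section~\ref{sec:main} states the splicing lemma and deduces the classification.
\item Section~\ref{sec:app} applies the lemma to symbolic covers, entropy and Markov random fields.
\item Section~\ref{sec:orient} relates burning to acyclic orientations, and treats planar graphs.
\item Section~\ref{sec:proof} proves the splicing lemma.
\item Section~\ref{sec:persp} lists some questions that we do not settle.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard notions and notations}\label{sec:notation}

Throughout, $d\geq2$ and $|\cdot|$ denotes the supremum norm on $\Z^d$. We fix a finitely supported \emph{weight} $a\colon\Z^d\to\N$ with $a(0)=0$ and $a(-s)=a(s)$, whose support $S$ generates $\Z^d$. We also fix an integer $\gamma\geq\|a\|$, where $\|a\|=\sum_s a(s)$, and we put
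\[ f=\gamma-\sum_{s\in S}a(s)\,u^s\in\Z[u_1^{\pm1},\dots,u_d^{\pm1}]. \]
The case $\gamma=\|a\|$ is called \emph{critical}, and the case $\gamma>\|a\|$ \emph{dissipative}. We identify Laurent polynomials with finitely supported functions on $\Z^d$, so that $(fh)_i=\gamma h_i-\sum_j a(i-j)h_j$.

The graph $G$ has vertex set $\Z^d$, and an edge of weight $a(i-j)$ between $i$ and $j$ whenever $i-j\in S$. For $F\subseteq\Z^d$, we write $G|_F$ for the induced subgraph and
\[ \deg_F(i)=\sum_{j\in F}a(i-j). \]

\subsubsection*{Frames}
We choose linearly independent vectors $s_1,\dots,s_d\in S$, and in most cases a further vector $w\in S$, as follows.
\begin{enumerate}[label=(\alph*)]
\item If $d\geq3$, any independent vectors will do, and we set $w=s_3$.
\item If $d=2$ and two elements of $S$ have determinant at least $2$ in absolute value, we take them as $s_1,s_2$. Since $S$ generates $\Z^2$, we can pick $w\in S\setminus(\Z s_1+\Z s_2)$.
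\item Otherwise $d=2$, and any independent $s_1,s_2\in S$ form a basis of $\Z^2$. The elements of $S$ have coordinates in $\{-1,0,1\}$ in this basis, and $S$ cannot contain both $s_1+s_2$ and $s_1-s_2$. Hence $G$ is the square lattice or the triangular lattice.
\end{enumerate}
In cases (a) and (b), the map $(x,y,z)\mapsto xs_1+ys_2+zw$ embeds the two-layer grid $\Z^2\times\{0,1\}$ as a subgraph of $G$. This grid is not planar, so $G$ is planar exactly in case (c).

Let $x_1,\dots,x_d$ be the linear forms on $\R^d$ dual to $s_1,\dots,s_d$. For $N\in\N$, we set
\[ Q_N=\{i\in\Z^d : |x_k(i)|\leq N\text{ for all }k\}. \]
These sets are finite and exhaust $\Z^d$.

\subsection{Symbolic dynamics}

Let $\mathcal B$ be a finite alphabet. A \emph{shift space} is a closed and translation-invariant subset of $\mathcal B^{\Z^d}$. It has \emph{finite type} (it is an SFT) if it is defined by forbidding finitely many finite patterns, and it is \emph{sofic} if it is the image of an SFT under a letter-to-letter map. We write $\Lang_C(Y)$ for the set of restrictions to $C\subseteq\Z^d$ of the configurations of $Y$. The \emph{entropy} $h(Y)$ is the limit of $\log\#\Lang_C(Y)/\#C$ along cubes $C$ of growing size.

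For $\Lambda\subseteq\Z^d$, let $\partial_r\Lambda$ be the set of sites outside $\Lambda$ at distance at most $r$ from it. We use only one property of SFTs, for which we follow the terminology of~\cite{CHMMP14}.

\begin{definition}
A closed set $Z\subseteq\mathcal B^{\Z^d}$ is a \emph{topological Markov field} of range $r$ if, whenever $\Lambda$ is finite and $z,z'\in Z$ agree on $\partial_r\Lambda$, the configuration equal to $z'$ on $\Lambda$ and to $z$ elsewhere belongs to $Z$.
\end{definition}

Every SFT is a topological Markov field: take $r$ larger than the diameters of its forbidden patterns.

\subsection{Sandpiles}

A pattern or configuration $\eta$ is \emph{stable} if it takes its values in $\{0,\dots,\gamma-1\}$.

\begin{definition}[\cite{Dha90,SV09}]
A non-empty finite subset $F$ of the domain of $\eta$ is \emph{forbidden} for $\eta$ if $\eta_i<\deg_F(i)$ for every $i\in F$. A stable $\eta$ is \emph{recurrent} if it has no forbidden set. The \emph{sandpile shift} $\Rec$ is the set of recurrent configurations on $\Z^d$.
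\end{definition}

Raising the values of a recurrent configuration, within the stable range, keeps it recurrent. We will also use the following consequence of $\deg_F\leq\|a\|\leq\gamma$:
\begin{equation}\label{eq:full}
\parbox{0.8\textwidth}{if $F$ is forbidden for $\eta$ and $i\in F$ satisfies $\eta_i=\gamma-1$, then $\gamma=\|a\|$ and all the neighbors of $i$ lie in $F$.}
\end{equation}
For a pattern $p$ on $Q_N$, we denote by $\bar p$ its extension to $\Z^d$ by the value $\gamma-1$.

\begin{lemma}[Padding lemma]\label{lem:pad}
Let $N\in\N$.
\begin{enumerate}[label=(\roman*)]
\item If $p$ is a stable pattern on $Q_N$, every forbidden set of $\bar p$ is contained in $Q_N$. In particular, $\bar p\in\Rec$ if $p$ is recurrent.
\item There is a cube $W\supseteq Q_N$ such that, for every $\eta\in\Rec$ and every recurrent pattern $p$ on $Q_N$, the configuration equal to $\bar p$ on $W$ and to $\eta$ elsewhere belongs to $\Rec$.
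\end{enumerate}
\end{lemma}

\begin{proof}
A site $i\notin Q_N$ satisfies $|x_k(i)|>N$ for some $k$. So one of the two rays $i\pm\N s_k$ avoids $Q_N$, and we call it an \emph{escape ray} of $i$.

(i) By~\eqref{eq:full}, a forbidden set containing a site outside $Q_N$ would contain its whole escape ray. But forbidden sets are finite.

(ii) Choose $\ell$ such that $|s|\leq\ell$ for all $s\in S$, and such that each standard basis vector is a sum of at most $\ell$ elements of $S$. Choose $n\geq\ell^2$ with $Q_N\subseteq[-n,n]^d$, and put
\[ W=[-4n,4n]^d,\qquad A=\{i : 2n<|i|\leq3n\}. \]
As $d\geq2$, the shell $A$ is connected for the standard adjacency of $\Z^d$. Each standard step can be replaced by a path of $G$ that stays within distance $n$ of its starting point. So any two sites of $A$ are joined by a path of $G$ in $W\setminus Q_N$.

Let $\eta'$ be the configuration in the statement. Let $\eta^+$ be equal to $\gamma-1$ on $W$ and to $\eta$ elsewhere, so that $\eta^+\in\Rec$. Suppose that $F$ is forbidden for $\eta'$. Since $\eta'$ and $\eta^+$ agree outside $Q_N$, the set $F$ meets $Q_N$. Since $F\cap Q_N$ is not forbidden for $p$, one of its sites has a neighbor $i\in F\setminus Q_N$, and $|i|\leq2n$.

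The escape ray of $i$ reaches $A$ without leaving $W\setminus Q_N$, where $\eta'$ equals $\gamma-1$. By~\eqref{eq:full}, we get $\gamma=\|a\|$ and $A\subseteq F$. Now consider $F'=F\cup[-2n,2n]^d$. The sites of $[-2n,2n]^d$ have all their neighbors in $F'$, so they have degree $\gamma$ in $F'$. The other sites of $F'$ belong to $F$ and have the same value in $\eta^+$ as in $\eta'$. Thus $F'$ is forbidden for $\eta^+$, a contradiction.
\end{proof}

\subsection{Algebraic actions and their covers}

The \emph{principal algebraic action} of $f$ is the shift action on the compact group
\[ X_f=\{x\in(\R/\Z)^{\Z^d} : fx=0\}. \]
In the dissipative case, $f$ has an inverse in $\ell^1(\Z^d)$ and this action is expansive. The formula $\xi(v)=f^{-1}v\bmod1$ then defines an equivariant map from bounded integer configurations to $X_f$, and $\xi(v-fh)=\xi(v)$ for every Laurent polynomial $h$ with integer coefficients.

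Call such an $h\neq0$ \emph{positive} if its lexicographically first non-zero coefficient is positive.

\begin{definition}[\cite{ES97}]
For $M\geq\gamma$, let $V_M=\{0,\dots,M-1\}^{\Z^d}$ and
\[ V_M^*=\{v\in V_M : v-fh\notin V_M\text{ for every positive }h\}. \]
\end{definition}

Einsiedler and Schmidt proved that, in the expansive case and for $M$ large enough, $V_M^*$ is a shift space that $\xi$ maps onto $X_f$, and that it has the same entropy as $X_f$. We will not need this result, since we work directly from the definition. The sign convention is immaterial: reversing it replaces $V_M^*$ by its image under $v\mapsto M-1-v$.

\section{Splicing lemma and soficity}\label{sec:main}

\subsection{Main splicing lemma}

Our main lemma says that, on a non-planar graph, any system of local rules has a recurrent pattern that it cannot protect: wherever this pattern occurs, it can be replaced by a non-recurrent one.

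\begin{lemma}[Splicing lemma]\label{lem:splice}
Assume that $G$ is not planar. Let $Z\subseteq\mathcal B^{\Z^d}$ be a topological Markov field, and let $\varphi\colon\mathcal B\to\Z$ be any map, applied letter by letter. Then there exist $N\in\N$ and a recurrent pattern $p$ on $Q_N$ with the following property. For every $z\in Z$ with $\varphi(z)|_{Q_N}=p$, there exists $z'\in Z$ such that:
\begin{enumerate}[label=(\roman*)]
\item $z'$ and $z$ agree outside $Q_N$;
\item the pattern $\varphi(z')|_{Q_N}$ is stable but not recurrent.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{sec:proof}.

\subsection{The classification}

\begin{theorem}\label{thm:dichotomy}
The sandpile shift $\Rec$ is sofic if and only if $G$ is planar, that is, if and only if $d=2$ and $G$ is the square or the triangular lattice.
\end{theorem}

\begin{proof}
The planar case is Proposition~\ref{prop:planar}. Assume that $G$ is not planar and that $\Rec=\varphi(Z)$ for some SFT $Z$. Let $p$ be given by the splicing lemma. By Lemma~\ref{lem:pad}(i), we have $\bar p=\varphi(z)$ for some $z\in Z$. The lemma then provides $z'\in Z$ such that $\varphi(z')$ is not recurrent, a contradiction.
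\end{proof}

\subsection{Comments}\label{sec:comments}

\subsubsection*{Relation to existing literature}
Cutting and pasting along a boundary is the standard way to disprove soficity, see for instance~\cite{KM13}. The version with two linear orders that we use is due to Kari and Moore~\cite{KM01}. In dimension $d\geq3$, Gladkov and Mitrofanov~\cite{GM26} recently proved the non-soficity of the odd shift, which is also defined by a condition on connected sets of unbounded size.

The correspondence between minimal recurrent configurations and acyclic orientations is classical, see~\cite{BCT10}. The planar certificate of Section~\ref{sec:planar} is a form of Temperley's duality between spanning trees and dimers (see~\cite{BP93}). Reinhardt~\cite{Rei98} used interlaced trees in the same way to recognize connected pictures.

What we add is the combination of these tools, which yields the exact criterion of planarity and the answer to the question of~\cite{ES97}. We also prove the counting step in a form that applies to every occurrence of a single pattern, which is what the entropy gap requires.

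\subsubsection*{No logic gates are needed}
The wires in our proof are vertex-disjoint paths of $G$, but they may be adjacent to one another. This is why the argument covers all weights and all non-planar generating sets. For example, it applies to $\Z^2$ with the eight-neighbor adjacency, although avalanches on that graph cannot carry crossing signals~\cite{GG06}.

\section{Applications}\label{sec:app}

In this section, $G$ is assumed not to be planar.

\subsection{Symbolic covers of algebraic actions}

\begin{theorem}\label{thm:covers}
For every $M\geq\gamma$, the shift $V_M^*$ is not sofic.
\end{theorem}

\begin{proof}
We compare $V_M^*$ with the sandpile shift through the change of variables $v=\gamma-1-\eta$.

\smallskip
\emph{Step 1: if $\eta\in\Rec$, then $v\in V_M^*$.} Clearly $v\in V_M$. Let $h$ be positive. Its maximum $t$ is at least $1$, and is attained on a non-empty finite set $F$. For $i\in F$, we have
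\begin{align*}
(fh)_i&\geq\gamma t-t\deg_F(i)-(t-1)\bigl(\|a\|-\deg_F(i)\bigr)\\
&=(\gamma-\|a\|)\,t+\|a\|-\deg_F(i)\;\geq\;\gamma-\deg_F(i).
\end{align*}
As $F$ is not forbidden, some $i\in F$ satisfies $\eta_i\geq\deg_F(i)$. At this site, $(v-fh)_i\leq\deg_F(i)-\eta_i-1<0$. Hence $v-fh\notin V_M$.

\smallskip
\emph{Step 2: if $q$ is a stable non-recurrent pattern on $Q_N$ and $\eta=\bar q$, then $v\notin V_M^*$.} Let $F$ be the union of all the forbidden sets of $\eta$. It is non-empty, it is finite by Lemma~\ref{lem:pad}(i), and it is itself forbidden. For $i\notin F$, the set $F\cup\{i\}$ is not forbidden, so that $\eta_i\geq\deg_F(i)$. The indicator function $h$ of $F$ is positive, and
\[
(v-fh)_i=\begin{cases}\deg_F(i)-\eta_i-1&\text{if }i\in F,\\ \gamma-1-\bigl(\eta_i-\deg_F(i)\bigr)&\text{if }i\notin F.\end{cases}
\]
Both expressions lie in $\{0,\dots,\gamma-1\}$. Hence $v-fh\in V_M$.

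\smallskip
Suppose now that $V_M^*=\psi(Z)$ for an SFT $Z$ and a letter-to-letter map $\psi$. Apply the splicing lemma to $\varphi=\gamma-1-\psi$, and let $p$ be the resulting pattern. By Lemma~\ref{lem:pad}(i) and Step~1, some $z\in Z$ satisfies $\varphi(z)=\bar p$. The lemma gives $z'\in Z$ with $\varphi(z')=\bar q$, where $q$ is stable and not recurrent. By Step~2, $\psi(z')\notin V_M^*$, a contradiction.
\end{proof}

\begin{corollary}
For every $d\geq2$, there is an irreducible polynomial $f$ such that the $\Z^d$-action on $X_f$ is expansive and its Einsiedler--Schmidt cover is not sofic. One may take
\begin{align*}
f&=7-(u_1+u_1^{-1})-(u_1^2+u_1^{-2})-(u_2+u_2^{-1})&&\text{for }d=2,\\
f&=2d+1-\sum_{k=1}^d(u_k+u_k^{-1})&&\text{for }d\geq3.
\end{align*}
\end{corollary}

\begin{proof}
These polynomials are dissipative, and they fall in cases (b) and (a) of Section~\ref{sec:notation} respectively. Up to a unit, each has the form $u_d^2-gu_d+1$, where $g$ is a Laurent polynomial in the other variables. If it were reducible, its roots would be mutually inverse units, and $g$ would have at most two terms. This is not the case.
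\end{proof}

\subsection{Entropy}

One might try to repair the sandpile cover by slightly enlarging or shrinking it. The next result shows that this always changes the entropy.

\begin{theorem}\label{thm:entropy}
If $Y$ is a sofic shift containing $\Rec$, then $h(Y)>h(\Rec)$. If $Y$ is any non-empty shift space strictly contained in $\Rec$, then $h(Y)<h(\Rec)$.
\end{theorem}

\begin{proof}
In each case we will choose a recurrent pattern $p$ on some $Q_N$. Let then $W$ be the cube of Lemma~\ref{lem:pad}(ii), let $\omega=\bar p|_W$, and let $\kappa=\gamma^{\#W}$. Consider a large cube $C$ tiled by $k$ translates of $W$, which we call \emph{windows}. For a set $T$ of windows, overwriting all the windows of $T$ with $\omega$ maps $\Lang_C(\Rec)$ into itself, by repeated use of Lemma~\ref{lem:pad}(ii). This map is at most $\kappa^{\#T}$-to-one.

\smallskip
\emph{Larger shifts.} Write $Y=\varphi(Z)$ with $Z$ an SFT. After renaming the extra letters of $Y$, we may assume that they are integers. Let $p$ be given by the splicing lemma. Consider the pairs $(T,u)$ such that $u\in\Lang_C(\Rec)$ shows $\omega$ in every window of $T$. Their number is at least
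\[ \sum_T\kappa^{-\#T}\,\#\Lang_C(\Rec)=(1+1/\kappa)^k\,\#\Lang_C(\Rec). \]
Given such a pair, lift $u$ to a configuration of $Z$, and apply the splicing lemma in the windows of $T$, one after the other. This is possible because $Z$ is translation-invariant and each application changes only its own window. We obtain a pattern $u'\in\Lang_C(Y)$.

The windows of $T$ are exactly those in which $u'$ is not recurrent, and $u$ is recovered by overwriting them with $\omega$. So the map $(T,u)\mapsto u'$ is injective. Letting $C$ grow, we get
\[ h(Y)\geq h(\Rec)+\frac{\log(1+1/\kappa)}{\#W}. \]

\smallskip
\emph{Smaller shifts.} Choose a pattern $p$ on some $Q_N$ that occurs in $\Rec$ but not in $Y$. Overwriting the windows of $T$ in the patterns of $\Lang_C(Y)$ yields at least $\kappa^{-\#T}\,\#\Lang_C(Y)$ patterns of $\Lang_C(\Rec)$. In each of them, the windows showing $\omega$ are exactly those of $T$. Summing over $T$ gives $\#\Lang_C(\Rec)\geq(1+1/\kappa)^k\,\#\Lang_C(Y)$, and we conclude as before.
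\end{proof}

\subsection{Markov random fields}

A probability measure $\nu$ on $\mathcal B^{\Z^d}$ is a \emph{Markov random field} if there exists $r$ such that, for every finite $\Lambda$, the conditional law of $z|_\Lambda$ given all the other sites depends only on $z|_{\partial_r\Lambda}$. A \emph{hidden Markov field} is the image of such a measure, on a finite alphabet, under a letter-to-letter map.

\begin{theorem}\label{thm:markov}
No probability measure with support $\Rec$ is a hidden Markov field. In particular, this applies to every measure of maximal entropy of $\Rec$.
\end{theorem}

\begin{proof}
Let $\nu$ be a Markov random field with support $Z$. Suppose that $z,z'\in Z$ agree on $\partial_r\Lambda$. For every finite set $\Delta\supseteq\Lambda\cup\partial_r\Lambda$, the pattern equal to $z'$ on $\Lambda$ and to $z$ on $\Delta\setminus\Lambda$ has probability
\[ \nu\bigl[z|_{\Delta\setminus\Lambda}\bigr]\cdot\nu\bigl(\,[z'|_\Lambda]\bigm|[z'|_{\partial_r\Lambda}]\,\bigr)>0. \]
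Thus $Z$ is a topological Markov field. If the image of $\nu$ under $\varphi$ had support $\Rec$, then $\varphi(Z)=\Rec$ by compactness. The splicing lemma, applied to a preimage of $\bar p$, would then give a non-recurrent configuration in $\varphi(Z)$.

Finally, the support of a measure of maximal entropy is a subshift of entropy $h(\Rec)$. It equals $\Rec$ by Theorem~\ref{thm:entropy}.
\end{proof}

\section{Burning and orientations}\label{sec:orient}

\subsection{Acyclic orientations}

For an orientation $O$ of an induced subgraph of $G$, let $\out_O(i)$ be the total weight of the edges leaving $i$. We call $O$ \emph{acyclic} if it has no finite directed cycle. The following lemma is classical~\cite{Dha90,BCT10}, and we include its proof in the weighted form that we need.

\begin{lemma}[Burning lemma]\label{lem:burn}
Let $p$ be a stable pattern on a finite set $Q$.
\begin{enumerate}[label=(\roman*)]
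\item The pattern $p$ is recurrent if and only if $p\geq\out_O$ for some acyclic orientation $O$ of $G|_Q$.
\item If $p=\out_O$ for some orientation $O$ of $G|_Q$, then $p$ is recurrent if and only if $O$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $O$ is acyclic, every non-empty $F\subseteq Q$ contains a site $i$ that receives no edge from $F$. Then $p_i\geq\out_O(i)\geq\deg_F(i)$, so $F$ is not forbidden.

Conversely, assume that $p$ is recurrent. Start from $F=Q$, and repeatedly remove a site $i\in F$ with $p_i\geq\deg_F(i)$. Orient each edge away from the endpoint that was removed first. This orientation is acyclic and satisfies $\out\leq p$.

(ii) One implication follows from (i). If $p$ is recurrent, (i) gives an acyclic orientation $O'$ with $\out_{O'}\leq\out_O$. Both sides sum to the total weight of $G|_Q$, so they are equal. Let $D$ be the set of edges on which $O$ and $O'$ differ, oriented as in $O'$. At each site, the edges of $D$ that enter and those that leave have the same total weight. If $D$ were non-empty, it would therefore contain a directed cycle of $O'$. Hence $O=O'$.
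\end{proof}

\subsection{The planar case}\label{sec:planar}

\begin{proposition}\label{prop:planar}
If $G$ is the square or the triangular lattice, then $\Rec$ is sofic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:burn}(i) and compactness, a stable configuration $\eta$ is recurrent if and only if $\eta\geq\out_O$ for some acyclic orientation $O$ of $G$. This inequality is a local condition, so it remains to certify acyclicity by local rules.

Draw $G$ in the plane with straight edges. A \emph{marking} assigns to each vertex and to each face one of its incident edges, in such a way that no edge is assigned twice. Each face then \emph{points} to the face on the other side of its edge. Given an orientation $O$, a marking is \emph{left} if every face lies on the left of its edge, and \emph{right} if every face lies on the right of its edge.

The quadruples made of a stable $\eta$, an orientation $O$ with $\out_O\leq\eta$, a left marking and a right marking form an SFT. We prove that $O$ admits both kinds of markings if and only if it is acyclic.

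\smallskip
\emph{Pointers have no cycles.} A cycle of pointers gives a simple closed curve that passes through its faces and crosses their assigned edges. Let $H$ be the subgraph induced by the vertices inside this curve. It is finite and non-empty. An edge incident to a vertex of $H$ either belongs to $H$ or is crossed by the curve, and the crossed edges are already assigned to faces of the cycle. So the vertices of $H$ are assigned edges of $H$.

The bounded faces of $H$ lie inside the curve, so they contain no further vertex or edge of $G$. They are thus faces of $G$, and they are assigned edges of $H$ too. Consequently, $H$ has at least as many edges as it has vertices and bounded faces together. This contradicts Euler's formula.

\smallskip
\emph{Markings force acyclicity.} Suppose that $O$ has a simple directed cycle whose interior lies on its right. In a left marking, no interior face is assigned an edge of this cycle. The pointers therefore map the finitely many interior faces to interior faces, and so they have a cycle, which is impossible. A right marking likewise excludes the directed cycles whose interior lies on their left.

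\smallskip
\emph{Acyclic orientations have markings.} Let $O$ be acyclic, and let $P$ be a large parallelogram made of faces. Say that a face can \emph{move} across any edge that has this face on its left. Let $D$ be the set of faces of $P$ from which no sequence of moves leaves $P$. Every edge between $D$ and its complement has $D$ on its right. If $D$ were non-empty, these edges would form a non-empty finite set with as many incoming as outgoing edges at each vertex, and would contain a directed cycle. So $D$ is empty.

Assign to each face of $P$ the first edge of a shortest sequence of moves that leaves $P$. These edges form a spanning tree of the dual of the plane graph $G|_P$, rooted at the outer face. By planar duality, the remaining edges form a spanning tree of $G|_P$. Root this tree at a corner of $P$, and assign to every other vertex the edge to its parent. As $P$ grows in all directions, compactness gives a left marking of $G$. A right marking is obtained symmetrically.
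\end{proof}

\section{Proof of the splicing lemma}\label{sec:proof}

\subsection{Overview of the construction}

We cut $Q_N$ into a left and a right half, and place ports along the cut. Given an ordering of the ports, we link consecutive ports by two wires, one in each half, and we choose a recurrent pattern that burns along these wires. If the left half from one ordering is glued to the right half from another, the wires form a directed cycle, and the pattern is no longer recurrent. There are too many orderings for the boundary of the left half to tell them all apart.

Since $G$ is not planar, the vectors $s_1,\dots,s_d,w$ are as in case (a) or (b) of Section~\ref{sec:notation}. Fix an integer $K$ such that $|x_k(s)|\leq K$ for all $s\in S$ and all $k$. Let $m$ be a large integer, and set
\[ N=2m+2K,\qquad Q=Q_N,\qquad L=\{i\in Q : x_1(i)<0\}. \]
The \emph{cut edges} are the edges of $G$ between $L$ and $Q\setminus L$.

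\subsection{Sheets and wires}

Let $\mathcal C=\{0\}$ if $d=2$, and otherwise
\[ \mathcal C=\{2c_3s_3+c_4s_4+\dots+c_ds_d : 0\leq c_3,\dots,c_d<m\}. \]
In both cases $\#\mathcal C=m^{d-2}$. Each $c\in\mathcal C$ defines a \emph{sheet}, made of the sites
\[ [x,y,z]_c=c+xs_1+ys_2+zw\qquad(x,y\in\Z,\ z\in\{0,1\}). \]
Distinct tuples $(c,x,y,z)$ give distinct sites. For $d\geq3$ this follows from linear independence, and for $d=2$ from $w\notin\Z s_1+\Z s_2$. The sheets are thus disjoint copies of the two-layer grid in $G$.

In each sheet, and for $1\leq j\leq m$, we define two \emph{ports}
\[ \alpha_j=[0,2j-1,0]_c\qquad\text{and}\qquad\beta_j=[0,2j,0]_c, \]
and we call the edge $\alpha_j\beta_j$ a \emph{rung}. The ports lie in $Q\setminus L$.

Let $\Pi$ be the set of families $\pi=(\pi_c)_{c\in\mathcal C}$ of permutations of $\{1,\dots,m\}$. Given $\pi\in\Pi$, we draw the following paths in the sheet $c$, for $1\leq k<m$.
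\begin{itemize}
\item The \emph{left wire} $\lambda_k$ goes from $\beta_{\pi_c(k)}$ to $\alpha_{\pi_c(k+1)}$. It follows the row of $\beta_{\pi_c(k)}$ in the layer $z=0$ until $x=-(K+k)$, and climbs to the layer $z=1$. It then follows this column until the row of $\alpha_{\pi_c(k+1)}$, goes down, and follows that row back to the port.
\item The \emph{right wire} $\rho_k$ has the same endpoints and the same description, with the column $x=K+k$.
\item The \emph{lead} is the straight path in the layer $z=0$ from $[-N,2\pi_c(1)-1,0]_c$ to $\alpha_{\pi_c(1)}$.
\end{itemize}

\begin{claim}\label{clm:wires}
These paths lie in $Q$, and two of them can only meet at a port. The inner vertices of the left wires lie in $L$, and the right wires lie in $Q\setminus L$.
\end{claim}

\begin{proof}
In the layer $z=0$ of a sheet, each half-row $x<0$ or $x>0$ is used by at most one path. In the layer $z=1$, each column is used by at most one path. This gives the disjointness.

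In the layer $z=0$, we have $x_1=x$ and $x_2=y$. In the layer $z=1$, these two coordinates are shifted by at most $K$. The coordinates $x_3,\dots,x_d$ range between $0$ and $2m-1$. Hence all the paths lie in $Q$. Finally, in the layer $z=1$, we have $x_1\leq-k$ along $\lambda_k$ and $x_1\geq k$ along $\rho_k$.
\end{proof}

\subsection{The recurrent patterns}

We order the sites of $Q$ as follows. The sheets are treated one after the other. In the sheet $c$, we first list the lead, which ends at $\alpha_{\pi_c(1)}$, and then $\beta_{\pi_c(1)}$. Next, for $k=1,\dots,m-1$, we list the inner vertices of $\lambda_k$, the inner vertices of $\rho_k$, and the two ports $\alpha_{\pi_c(k+1)}$ and $\beta_{\pi_c(k+1)}$. Each path is listed in its direction of travel. Once all the sheets have been treated, we list the remaining sites of $Q$ by non-decreasing $x_1$.

Let $O_\pi$ be the orientation of $G|_Q$ that directs each edge from its earlier to its later endpoint, and let $p_\pi=\out_{O_\pi}$. Note that $O_\pi$ directs the wires of $\pi$ in their direction of travel, and directs every rung from $\alpha_j$ to $\beta_j$.

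\begin{claim}\label{clm:good}
The pattern $p_\pi$ is recurrent.
\end{claim}

\begin{proof}
Every site of $Q$ has a neighbor that is either outside $Q$ or earlier in the order:
\begin{itemize}
\item the first site $i$ of a lead has the neighbor $i-s_1\notin Q$;
\item every other site on a lead, a wire or a rung has a predecessor there;
\item for a remaining site $i$, the neighbor $i-s_1$ is either outside $Q$ or listed before $i$.
\end{itemize}
Hence $p_\pi\leq\|a\|-1\leq\gamma-1$, and $p_\pi$ is stable. As $O_\pi$ is acyclic, Lemma~\ref{lem:burn}(i) applies.
\end{proof}

\begin{claim}\label{clm:bad}
Let $\pi\neq\sigma$ in $\Pi$ be such that $O_\pi$ and $O_\sigma$ agree on the cut edges. Then the pattern $q$ equal to $p_\pi$ on $L$ and to $p_\sigma$ on $Q\setminus L$ is stable but not recurrent.
\end{claim}

\begin{proof}
Stability follows from Claim~\ref{clm:good}. By assumption, there is an orientation $O$ of $G|_Q$ that agrees with $O_\pi$ on all the edges meeting $L$, and with $O_\sigma$ on all the edges meeting $Q\setminus L$. It satisfies $q=\out_O$.

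Choose a sheet $c$ with $\pi_c\neq\sigma_c$. There are two indices $j,j'$ such that $j$ comes before $j'$ in the list $\pi_c(1),\dots,\pi_c(m)$, and after $j'$ in the list $\sigma_c(1),\dots,\sigma_c(m)$. By Claim~\ref{clm:wires}, the left wires of $\pi$ and the right wires of $\sigma$ are directed paths of $O$, and so are the rungs.

The rungs and the left wires of $\pi$ lead from $\alpha_j$ to $\alpha_{j'}$. The rungs and the right wires of $\sigma$ lead from $\alpha_{j'}$ back to $\alpha_j$. So $O$ has a directed cycle, and $q$ is not recurrent by Lemma~\ref{lem:burn}(ii).
\end{proof}

\subsection{End of the proof}

Let $r$ be the range of $Z$. A \emph{trace} is a pair made of a pattern in $\mathcal B^{\partial_rL}$ and an orientation of the cut edges. We say that a trace is \emph{compatible} with $\pi\in\Pi$ if its orientation is that of $O_\pi$, and its pattern is $z|_{\partial_rL}$ for some $z\in Z$ with $\varphi(z)|_Q=p_\pi$.

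The set $L$ consists of the lattice points of a parallelotope whose edges have fixed directions and length $O(m)$. So there are $O(m^{d-1})$ sites in $\partial_rL$ and $O(m^{d-1})$ cut edges. The number of traces is therefore at most $\exp(Cm^{d-1})$, with $C$ independent of $m$. On the other hand,
\[ \#\Pi=(m!)^{m^{d-2}}=\exp\bigl((1+o(1))\,m^{d-1}\log m\bigr). \]
Fix $m$ large enough that $\#\Pi$ exceeds the number of traces.

Call a trace \emph{private} to $\pi$ if it is compatible with $\pi$ and with no other element of $\Pi$. Each trace is private to at most one element, so some $\sigma\in\Pi$ has no private trace. We show that $p=p_\sigma$, which is recurrent by Claim~\ref{clm:good}, has the required property.

Let $z\in Z$ satisfy $\varphi(z)|_Q=p_\sigma$. The trace formed by $z|_{\partial_rL}$ and the restriction of $O_\sigma$ to the cut edges is compatible with $\sigma$, hence also with some $\pi\neq\sigma$. This means that $O_\pi$ and $O_\sigma$ agree on the cut edges, and that some $z''\in Z$ satisfies
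\[ \varphi(z'')|_Q=p_\pi\qquad\text{and}\qquad z''|_{\partial_rL}=z|_{\partial_rL}. \]
Let $z'$ be equal to $z''$ on $L$ and to $z$ elsewhere. Since $Z$ is a topological Markov field of range $r$, we have $z'\in Z$, and $z'$ agrees with $z$ outside $Q$. The pattern $\varphi(z')|_Q$ equals $p_\pi$ on $L$ and $p_\sigma$ on $Q\setminus L$, so it is stable but not recurrent by Claim~\ref{clm:bad}. This proves Lemma~\ref{lem:splice}.\qed

\section{Perspectives}\label{sec:persp}

Our results concern the sandpile shift and the lexicographic covers of~\cite{ES97}. They do not exclude that $X_f$ has other covers of equal entropy that are sofic, or even of finite type. By Theorem~\ref{thm:entropy}, in the non-planar case such a cover can neither contain $\Rec$ nor be contained in it.

We have not classified the lexicographic covers completely. Theorem~\ref{thm:covers} says nothing about planar graphs, where $V_M^*$ also contains saturated configurations, such as the constant configuration $M-1$, that do not come from $\Rec$.

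Finally, the symmetry of the weights is used in Lemma~\ref{lem:burn}(ii), where an acyclic orientation is recovered from its outdegrees. It would be interesting to find the right replacement for planarity in the case of directed sandpiles, and more generally for polynomials whose coefficients have arbitrary signs.

\begin{thebibliography}{CHMMP14}
\footnotesize

\bibitem[BCT10]{BCT10}
B.~Benson, D.~Chakrabarty and P.~Tetali, \emph{$G$-parking functions, acyclic orientations and spanning trees}, Discrete Math. 310 (2010).

\bibitem[BP93]{BP93}
R.~Burton and R.~Pemantle, \emph{Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances}, Ann. Probab. 21 (1993).

\bibitem[BTW87]{BTW87}
P.~Bak, C.~Tang and K.~Wiesenfeld, \emph{Self-organized criticality: an explanation of the $1/f$ noise}, Phys. Rev. Lett. 59 (1987).

\bibitem[CHMMP14]{CHMMP14}
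N.~Chandgotia, G.~Han, B.~Marcus, T.~Meyerovitch and R.~Pavlov, \emph{One-dimensional Markov random fields, Markov chains and topological Markov fields}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem[Dha90]{Dha90}
D.~Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. 64 (1990).

\bibitem[ES97]{ES97}
M.~Einsiedler and K.~Schmidt, \emph{Markov partitions and homoclinic points of algebraic $\Z^d$-actions}, Proc. Steklov Inst. Math. 216 (1997).

\bibitem[GG06]{GG06}
A.~Gajardo and E.~Goles, \emph{Crossing information in two-dimensional sandpiles}, Theoret. Comput. Sci. 369 (2006).

\bibitem[GM26]{GM26}
N.~Gladkov and I.~Mitrofanov, \emph{The odd shift is not sofic in dimensions $d\geq3$}, arXiv:2611.21008 (2026).

\bibitem[KM01]{KM01}
J.~Kari and C.~Moore, \emph{New results on alternating and non-deterministic two-dimensional finite-state automata}, STACS 2001, Lecture Notes in Comput. Sci. 2010.

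\bibitem[KM13]{KM13}
S.~Kass and K.~Madden, \emph{A sufficient condition for non-soficness of higher-dimensional subshifts}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem[KV98]{KV98}
R.~Kenyon and A.~Vershik, \emph{Arithmetic construction of sofic partitions of hyperbolic toral automorphisms}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem[Rei98]{Rei98}
K.~Reinhardt, \emph{On some recognizable picture-languages}, MFCS 1998, Lecture Notes in Comput. Sci. 1450.

\bibitem[SV09]{SV09}
K.~Schmidt and E.~Verbitskiy, \emph{Abelian sandpiles and the harmonic model}, Comm. Math. Phys. 292 (2009).

\end{thebibliography}

\end{document}
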